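\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tv}[1]{[\![\,#1\,]\!]}

\swapnumbers
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{block}[prop]{}

\begin{document}

\title{The isotropy factorization of a geometric morphism\\ by back-and-forth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
S.~Henry proved that the connected atomic geometric morphisms are the quotients by open isotropy actions, and that every geometric morphism is, in a unique way, a connected atomic morphism followed by an essentially anisotropic one. We give an elementary proof of both statements, over any base topos with a natural number object. The isotropy group of a connected atomic morphism is presented as a locale of permutations of a single object, and a back-and-forth argument shows that it is open and has the expected fixed objects. The factorization then follows by comparing subcategories. The proof uses no descent, no representation theorem and no base change theorem for open or atomic morphisms.
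\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{FHS}, J.~Funk, P.~Hofstra and B.~Steinberg attached to each Grothendieck topos a group object acting on all of its objects. In \cite{Henry}, S.~Henry refined it to a localic group $I_\Ecal$, with a relative version $I_{\Ecal/\Tcal}$. A localic group $G$ mapping to $I_\Ecal$ determines a quotient topos $\Ecal_G$, made of the objects on which $G$ acts trivially. His main theorem has two parts. First, a morphism is connected and atomic if and only if it is such a quotient with $G$ locally positive (that is, open). Second, every morphism $\Ecal\to\Tcal$ factors uniquely as a connected atomic morphism followed by an essentially anisotropic one.

The proof in \cite{Henry}, which is the only one we know of, rests on the theory of Joyal and Tierney \cite{JT}. It uses the stability of atomic morphisms under pullback, the openness of their diagonals, the representation of pointed connected atomic toposes by localic groups, and descent. The factorization is obtained from a short exact sequence of isotropy groups.

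The purpose of this note is to prove the theorem without these tools, by means of two observations. The first is that a connected atomic quotient $\Fcal$ of $\Ecal$ gives each element of an object of $\Ecal$ a \emph{type}: the set of $\Fcal$-indexed subsets containing it. Since $\Fcal$ is closed under power objects, types are themselves parameters from $\Fcal$. This gives at once a back-and-forth property, from which the first part follows. The second observation is that the first part identifies the middle topos of the factorization as the \emph{smallest} connected atomic quotient of $\Ecal$ over $\Tcal$. Existence and uniqueness then both say that a least element is the only minimal one.

Several ingredients have earlier sources. Connected atomic quotients are the exponential varieties of P.~Freyd \cite[\S 8]{Freyd}; see also \cite[Example 2.6]{Hora}. Presenting a locale of permutations by generators $[a\mapsto b]$ is due to G.~Wraith \cite{Wraith}. The work closest to ours in method is that of E.~Dubuc \cite{Dubuc}, who used such a presentation to prove, without descent, the representation theorem for a connected atomic topos with a $\mathbf{Set}$-valued point. That a back-and-forth system yields a generic isomorphism is a classical idea of model theory (see \cite{Barwise}), and deducing local positivity from inhabited covers is a standard device of locale theory (see \cite{JT,JohnstoneOpen}).

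Section \ref{Sec_Group} recalls the definitions needed to state the theorem. Section \ref{Sec_Quotient} shows that locally positive isotropy quotients are atomic, and introduces types. Section \ref{Sec_Positive} contains the back-and-forth argument and the two parts of the theorem, \ref{Galois} and \ref{Factorization}. Section \ref{Sec_Comparison} compares the result with earlier work.

\bigskip

We fix an elementary topos $\Scal$ with a natural number object. Toposes are bounded over $\Scal$, and morphisms are geometric morphisms over $\Scal$. Thus a topos $\gamma:\Ecal\to\Scal$ has a \emph{bound}: an object $B$ such that every object is a subquotient of $J\times B$ for some \emph{constant} object $J=\gamma^*J_0$. A morphism is \emph{connected atomic} if its inverse image functor is full, faithful and logical. Arguments with elements take place in the internal logic and are constructive. A set is \emph{finite} if it is enumerated by a list, possibly with repetitions.

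\section{The isotropy group}
\label{Sec_Group}

\begin{block}\label{Isotropy}
Let $X$ be a locale in $\Ecal$, and $x:\Sh_\Ecal(X)\to\Ecal$ the corresponding morphism. An \emph{automorphism over $X$} is a natural automorphism $\theta$ of $x^*$ which is the identity on constant objects. It \emph{fixes} an object $A$ of $\Ecal$ if $\theta_A=\id$.

For $f:\Ecal\to\Tcal$, the \emph{isotropy group} $I_{\Ecal/\Tcal}$ is defined as the pullback of the diagonal $\Ecal\to\Ecal\times_\Tcal\Ecal$ along itself. Diagonals are localic, and so are pullbacks of localic morphisms \cite[B3.3.8, B3.3.6]{Elephant}, so this is a locale in $\Ecal$. We use only its defining property:
\begin{quote}
\emph{Maps $X\to I_{\Ecal/\Tcal}$ correspond, naturally in $X$, to automorphisms over $X$ fixing every object of $f^*\Tcal$.}
\end{quote}
The group law is composition, and $I_\Ecal$ means $I_{\Ecal/\Scal}$. Given a map $X\to I_\Ecal$, let $\Ecal_X$ be the full subcategory of objects fixed by the corresponding automorphism. An \emph{isotropy action} of a localic group $G$ is a homomorphism $G\to I_\Ecal$, and $\Ecal_G$ is then the \emph{isotropy quotient}.
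\end{block}

\begin{block}\label{Dictionary}
Subobjects of $x^*A$ correspond to maps from $A$ to the frame $\Ocal(X)$. For $U\subseteq A$, the subobject $x^*U$ corresponds to $a\mapsto\tv{a\in U}$, where $\tv{\varphi}=\bigvee\{X\mid\varphi\}$. In particular the graph of $\theta_A$ is a family of opens $[a\mapsto b]$, for $a,b\in A$. As $\theta$ is invertible and natural and $x^*$ is left exact, we have
\begin{gather*}
\textstyle\bigvee_b\,[a\mapsto b]=X=\bigvee_b\,[b\mapsto a],\qquad
[a\mapsto b]\leqslant[u(a)\mapsto u(b)],\\
[a\mapsto b]\wedge[a'\mapsto b']=[(a,a')\mapsto(b,b')],\\
[a\mapsto b]\wedge\tv{a\in U}=[a\mapsto b]\wedge\tv{b\in U},
\end{gather*}
for any morphism $u$ and any subobject $U$ in $\Ecal$. The object $A$ is fixed if and only if $[a\mapsto a]=X$ for all $a$, and then $[a\mapsto b]=\tv{a=b}$.
\end{block}

\begin{block}\label{Plus}
An open $W$ is \emph{positive} if every cover of $W$ has an inhabited index set. In that case $W\leqslant\tv{\varphi}$ implies $\varphi$. A locale is \emph{locally positive} if each open is a union of positive ones. This means that $x$ is an open morphism \cite[C3.1.17]{Elephant}, although we work only with the definition.

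As observed in \cite{Henry}, each locale $Y$ has a largest locally positive sublocale $Y^+$, through which all maps from locally positive locales factor. Here is the reason. Coproducts of locally positive locales are locally positive, the summands being open. So are images: if $h$ is a surjection with locally positive domain, then an open $V$ is positive when $h^*V$ is, and $V=\bigvee\{V\mid h^*V\text{ is positive}\}$, as one checks after applying $h^*$. One takes for $Y^+$ the image of the coproduct of all the locally positive sublocales. If $Y$ is a group then $Y^+$ is a subgroup, since $1$ and $Y^+\times Y^+$ are locally positive.

A morphism $\Ecal\to\Tcal$ is \emph{essentially anisotropic} if $I^+_{\Ecal/\Tcal}=\{1\}$.
\end{block}

\section{Isotropy quotients and types}
\label{Sec_Quotient}

\begin{defn}
A \emph{variety} in $\Ecal$ is a full, replete, coreflective subcategory which contains the constant objects and is closed under finite products, subobjects and power objects.
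\end{defn}

A variety is also closed under quotients, since a quotient of $A$ embeds in $\Pcal A$.

\begin{prop}\label{FixedIsVariety}
If $X$ is a locally positive locale with a map to $I_\Ecal$, then $\Ecal_X$ is a variety.
\end{prop}

\begin{proof}
Constant objects are fixed, and fixed objects are closed under finite products and subobjects because $x^*$ is left exact. Let $\eta:A\to x_*x^*A$ be the unit. A map $u:C\to A$ equalizes $\eta$ and $x_*(\theta_A)\circ\eta$ if and only if $x^*u\circ\theta_C=x^*u$. This holds when $C$ is fixed, and forces $C$ to be fixed when $u$ is monic. So the equalizer of these two maps is a coreflection of $A$ into $\Ecal_X$.

Let $A$ be fixed, let $U,V\in\Pcal A$, and let $W\leqslant[U\mapsto V]$ be positive. For $a\in A$ we have $W\leqslant[(a,U)\mapsto(a,V)]$. The last formula of \ref{Dictionary}, applied to the membership relation, gives $W\wedge\tv{a\in U}=W\wedge\tv{a\in V}$. By positivity $a\in U\Leftrightarrow a\in V$, so $U=V$. For a given $U$, such opens $W$ cover $X$ as $V$ varies. Hence $[U\mapsto U]=X$, and $\Pcal A$ is fixed.
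\end{proof}

\begin{block}\label{Types}
From here until \ref{Positivity}, we fix a variety $\Fcal$ in $\Ecal$ and a bound $B$ of $\Ecal$. Let $L$ be the object of lists of elements of $B$. We regard $B$ and $B\times B$ as the lists of length one and two. Let $\varepsilon:D\to\Pcal L$ be the coreflection of $\Pcal L$ into $\Fcal$. The \emph{type} of a list is defined by
\[ \tau:L\to\Pcal D,\qquad \tau(l)=\{d\in D\mid l\in\varepsilon(d)\}, \]
and we write $l\equiv m$ for $\tau(l)=\tau(m)$. The essential point is that \emph{$\Pcal D$ belongs to $\Fcal$}.
\end{block}

\begin{lem}\label{Transfer}
Let $\varphi(l,j)$ be a formula of the internal language of $\Ecal$, whose free variables are $l\in L$ and a tuple $j$ of variables ranging over objects of $\Fcal$. If $l\equiv m$, then $\varphi(l,j)\Leftrightarrow\varphi(m,j)$.
\end{lem}

\begin{proof}
The map $j\mapsto\{l\mid\varphi(l,j)\}$ has its domain in $\Fcal$, so it is of the form $\varepsilon\circ d$. Then $\varphi(l,j)$ is equivalent to $d(j)\in\tau(l)$.
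\end{proof}

A \emph{chart} of an object $A$ is an epimorphism $e:M\to A$ with $M\subseteq J\times B$ and $J$ constant. Every object has a chart, as $B$ is a bound.

\begin{lem}\label{Criterion}
Let $e:M\to A$ be a chart. Then $A$ belongs to $\Fcal$ if and only if $e(j,a)=e(j,b)$ for all $(j,a),(j,b)\in M$ with $a\equiv b$. In this case $A$ is a subquotient of $J\times\Pcal D$.
\end{lem}

\begin{proof}
If $A$ is in $\Fcal$, apply \ref{Transfer} to the formula ``$(j,l)\in M$ and $e(j,l)=k$'', with $k\in A$. Conversely, the condition says that $e$ factors through the image of $M$ under $\id\times\tau$. So $A$ is a subquotient of $J\times\Pcal D$, which is in $\Fcal$.
\end{proof}

\begin{block}\label{VarietiesAreQuotients}
\emph{Varieties in $\Ecal$ are the same as connected atomic morphisms out of $\Ecal$, up to equivalence.} Indeed, a variety $\Fcal$ has finite limits and power objects, and its inclusion preserves them and has a right adjoint. It is an $\Scal$-topos because it contains the constant objects, and $\Pcal D$ is a bound for it by \ref{Criterion}. Conversely, if $p$ is connected atomic, the essential image of $p^*$ is a variety. It is closed under subobjects because $p^*$ is full and preserves $\Omega$, and the other conditions are immediate.

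A morphism $f:\Ecal\to\Tcal$ factors through $\Ecal\to\Fcal$ exactly when $f^*\Tcal\subseteq\Fcal$; the inverse image of $\Fcal\to\Tcal$ is then the corestriction of $f^*$. Note also that the varieties in $\Fcal$ are just the varieties in $\Ecal$ contained in $\Fcal$.
\end{block}

\section{Locally positive isotropy}
\label{Sec_Positive}

We write a list of pairs $(a_1,b_1),\dots,(a_n,b_n)$ in $B\times B$ as $(\bar a,\bar b)$. A finite subset $s\subseteq B\times B$ is \emph{good} if $\bar a\equiv\bar b$ for every list $(\bar a,\bar b)$ of elements of $s$.

\begin{lem}[back-and-forth]\label{BackAndForth}
\leavevmode
\begin{enumerate}
\item[(i)] If $\bar a\equiv\bar b$, the set enumerated by $(\bar a,\bar b)$ is good.
\item[(ii)] If $s$ is good and $a\in B$, there are $b,b'\in B$ such that $s\cup\{(a,b)\}$ and $s\cup\{(b',a)\}$ are good.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A list of elements of this set has the form $(\bar a\circ j,\bar b\circ j)$, where $j$ is a list of indices. The object of lists of natural numbers is isomorphic to $\mathbb N$, so it is in $\Fcal$. The formula ``$l\circ j$ is defined and $\tau(l\circ j)=k$'' holds for $l=\bar a$ and $k=\tau(\bar a\circ j)$. By \ref{Transfer} it holds for $l=\bar b$.

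(ii) Enumerate $s$ by $(\bar a,\bar b)$, and let $k=\tau(\bar a\,a)$, where juxtaposition is concatenation. The formula ``$\exists b\in B,\ \tau(l\,b)=k$'' holds for $l=\bar a$, hence for $l=\bar b$. So $\bar a\,a\equiv\bar b\,b$ for some $b$, and (i) applies. The other half is symmetric.
\end{proof}

\begin{prop}\label{Presentation}
The frame of $I_{\Ecal/\Fcal}$ is presented by the generators $[a\mapsto b]$, for $a,b\in B$, and the relations
\begin{align}
&\textstyle\bigvee_b\,[a\mapsto b]=\top=\bigvee_b\,[b\mapsto a], \tag{R1}\\
&[a_1\mapsto b_1]\wedge\dots\wedge[a_n\mapsto b_n]\leqslant\tv{\bar a\equiv\bar b}. \tag{R2}
\end{align}
\end{prop}

\begin{proof}
Let $X$ be a locale in $\Ecal$. We show that taking the graph of $\theta_B$ is a bijection from the automorphisms over $X$ fixing $\Fcal$ to the families of opens of $X$ satisfying (R1) and (R2). This is natural in $X$, so the proposition follows by the Yoneda lemma.

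If $\theta$ fixes $\Fcal$, then (R1) holds by \ref{Dictionary}. So does (R2), because
\[ \textstyle\bigwedge_i\,[a_i\mapsto b_i]\leqslant[\bar a\mapsto\bar b]\leqslant[\tau(\bar a)\mapsto\tau(\bar b)]=\tv{\bar a\equiv\bar b}. \]
The first inequality is proved by induction on $n$, using the constructors $1\to L$ and $L\times B\to L$.

Conversely, a family satisfying the relations is a relation $\sigma$ on $x^*B$. Let $U\subseteq J\times B\times B$ be a subobject in $\Ecal$, with $J$ constant. By (R2) for $n=2$ and \ref{Transfer}, the following holds in $\Sh_\Ecal(X)$:
\[ \text{if $\sigma(a,b)$ and $\sigma(a',b')$, then}\quad (j,a,a')\in x^*U\ \Leftrightarrow\ (j,b,b')\in x^*U. \]
Taking for $U$ the diagonal of $B$, and using (R1), we see that $\sigma$ is a bijection. Now let $u:A\to A'$ be a morphism of $\Ecal$, and let $e,e'$ be charts of $A,A'$. Take for $U$ the object of those $((j,j'),a,a')$ such that $ue(j,a)$ and $e'(j',a')$ are defined and equal. Omitting $x^*$ from the notation, we obtain
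\begin{equation}
ue(j,a)=e'(j',a')\ \Leftrightarrow\ ue(j,\sigma a)=e'(j',\sigma a'), \tag{$*$}
\end{equation}
where each equation includes the assertion that its two sides are defined.

For $u=\id$ and $e=e'$, $(*)$ says that $\id\times\sigma$ and its inverse preserve the domain and the kernel pair of $e$. Hence
\[ \theta_A(e(j,a))=e(j,\sigma a) \]
defines an automorphism of $x^*A$. For $u=\id$ and two charts, $(*)$ says that $\theta_A$ does not depend on the chart. For general $u$, it says that $\theta$ is natural. The chart $1\times B\to B$ gives $\theta_B=\sigma$. If $A$ is in $\Fcal$, then $e$ factors through $\id\times\tau$ by \ref{Criterion}, and $\tau(\sigma a)=\tau(a)$ by (R2), so $\theta_A=\id$.

Finally, any automorphism with component $\sigma$ at $B$ acts on $J\times B$ by $\id\times\sigma$. By naturality it is given by the formula above, so it is $\theta$.
\end{proof}

\begin{block}\label{Coverage}
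We recall the construction of a frame from a presentation \cite[II.2.11]{Stone}, which is valid in any topos. Let $K$ be a meet-semilattice. Suppose that each $s\in K$ is given a set of \emph{covers}, which are sets of elements below $s$, in such a way that $\{c\wedge t\mid c\in C\}$ covers $t$ whenever $C$ covers $s$ and $t\leqslant s$. An \emph{ideal} is a lower subset of $K$ which contains $s$ whenever it contains a cover of $s$. Then the frame generated by the meet-semilattice $K$, subject to $s=\bigvee C$ for each cover $C$ of $s$, is the set of ideals ordered by inclusion. The generator $s$ becomes the least ideal $[s]$ containing $s$, and the $[s]$ form a base.
\end{block}

\begin{prop}\label{Positivity}
The locale $I_{\Ecal/\Fcal}$ is locally positive, and $[a\mapsto b]$ is positive whenever $a\equiv b$ in $B$.
\end{prop}

\begin{proof}
Let $K$ be the free meet-semilattice on $B\times B$, that is, its set of finite subsets under reverse inclusion. The presentation \ref{Presentation} takes the form \ref{Coverage} if the covers of $s$ are
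\[ \{s\cup\{(a,b)\}\mid b\in B\},\qquad \{s\cup\{(b,a)\}\mid b\in B\},\qquad \{s\mid\bar a\equiv\bar b\}, \]
for $a\in B$ and $(\bar a,\bar b)$ a list of elements of $s$. Subsets of good sets are good, and by \ref{BackAndForth}(ii) every cover of a good set has a good member. So for each truth value $\varphi$, the set
\[ Q_\varphi=\{s\in K\mid s\text{ good}\Rightarrow\varphi\} \]
is an ideal.

Suppose that $s$ is good and $[s]=\bigvee_{i\in\Lambda}U_i$. Let $\varphi$ be ``$\Lambda$ is inhabited''. Given $i\in\Lambda$, $\varphi$ holds, so $U_i\subseteq K=Q_\varphi$. Hence $[s]\subseteq Q_\varphi$, so $s\in Q_\varphi$, and $\varphi$ is true. Thus $[s]$ is positive for every good $s$. By \ref{BackAndForth}(i), this applies to $s=\{(a,b)\}$ when $a\equiv b$.

For an arbitrary $s$, apply (R2) and \ref{BackAndForth}(i) to an enumeration of $s$. This gives $[s]=\bigvee\{[s]\mid s\text{ good}\}$, so each basic open is a union of positive ones.
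\end{proof}

\begin{thm}[Henry]\label{Galois}
A morphism $\Ecal\to\Fcal$ is connected atomic if and only if it is equivalent to the quotient $\Ecal\to\Ecal_G$ by an isotropy action of a locally positive localic group $G$. In this case $I_{\Ecal/\Fcal}$ is locally positive, and one can take $G=I_{\Ecal/\Fcal}$.
\end{thm}

\begin{proof}
Such quotients are connected atomic by \ref{FixedIsVariety} and \ref{VarietiesAreQuotients}. Conversely, let $\Fcal$ be a variety and $G=I_{\Ecal/\Fcal}$. Then $G$ is locally positive by \ref{Positivity}, and $\Fcal\subseteq\Ecal_G$ by definition. Let $A$ be in $\Ecal_G$, with chart $e:M\to A$, and let $(j,a),(j,b)\in M$ with $a\equiv b$. Since $J$ and $A$ are fixed, we have in $\Ocal(G)$
\[ [a\mapsto b]=[(j,a)\mapsto(j,b)]\leqslant[e(j,a)\mapsto e(j,b)]=\tv{e(j,a)=e(j,b)}. \]
The left-hand side is positive by \ref{Positivity}, so $e(j,a)=e(j,b)$. By \ref{Criterion}, $A$ is in $\Fcal$.
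\end{proof}

\begin{prop}\label{Least}
Let $f:\Ecal\to\Tcal$ be a morphism. Then $\Wcal=\Ecal_{I^+_{\Ecal/\Tcal}}$ is the least variety containing $f^*\Tcal$. Moreover $f$ is essentially anisotropic if and only if no proper variety in $\Ecal$ contains $f^*\Tcal$.
\end{prop}

\begin{proof}
By \ref{FixedIsVariety}, $\Wcal$ is a variety, and it contains $f^*\Tcal$ by definition. Let $\Fcal$ be another such variety. An automorphism fixing $\Fcal$ fixes $f^*\Tcal$, so there is a map $I_{\Ecal/\Fcal}\to I_{\Ecal/\Tcal}$. Its domain is locally positive, so it factors through $I^+_{\Ecal/\Tcal}$. Hence $\Wcal\subseteq\Ecal_{I_{\Ecal/\Fcal}}=\Fcal$ by \ref{Galois}.

Finally, $I^+_{\Ecal/\Tcal}=\{1\}$ means that the automorphism classified by its inclusion into $I_{\Ecal/\Tcal}$ is the identity, that is, $\Wcal=\Ecal$.
\end{proof}

\begin{thm}[Henry]\label{Factorization}
Every morphism $f:\Ecal\to\Tcal$ factors as a connected atomic morphism followed by an essentially anisotropic morphism, namely
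\[ \Ecal\longrightarrow\Ecal_{I^+_{\Ecal/\Tcal}}\longrightarrow\Tcal. \]
Any two such factorizations are related by an equivalence, which is unique up to a unique compatible isomorphism.
\end{thm}

\begin{proof}
By \ref{VarietiesAreQuotients}, the factorizations of $f$ whose first factor is connected atomic correspond to the varieties $\Fcal$ containing $f^*\Tcal$. By \ref{Least} applied to $\Fcal\to\Tcal$, the second factor is essentially anisotropic if and only if $\Fcal$ is minimal among these varieties. By \ref{Least} applied to $f$, there is a least one, $\Wcal$, so this happens if and only if $\Fcal=\Wcal$.

In particular, the first factors of two such factorizations have fully faithful inverse image functors with the same essential image. This gives the equivalence between the middle toposes, its compatibility with the morphisms to $\Tcal$, and its uniqueness.
\end{proof}

\section{Comparison to earlier work}
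\label{Sec_Comparison}

\begin{block}
In \cite[\S 4]{Henry}, the local positivity of $I_{\Ecal/\Fcal}$ comes from the openness of the diagonal of $\Ecal\to\Fcal$. The equality $\Fcal=\Ecal_{I_{\Ecal/\Fcal}}$ comes from a description of $\Ecal\times_\Fcal\Ecal$ as a topos of group actions, followed by descent. Here both come from \ref{Positivity}. The factorization is deduced there from the fact that the comparison map from $I_\Ecal$ to the pullback of $I_\Fcal$ is an open surjection. Here no automorphism has to be lifted from $\Fcal$ to $\Ecal$, because of \ref{Least}. These two auxiliary results of \cite{Henry} are of independent interest; we neither use nor reprove them. Apart from the existence of the isotropy group, which is part of the statement, and elementary facts on toposes and locales, the only result we have quoted and used is \ref{Coverage}.
\end{block}

\begin{block}
Proposition \ref{Positivity} is an analogue, for the generic point, of Dubuc's transitivity theorem \cite[\S\S 2, 6]{Dubuc}. His generators range over all the objects of an atomic site, and he analyses the topology they generate by transfinite induction. Above, one bound replaces the site, and the ideals $Q_\varphi$ replace the induction.
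\end{block}

\begin{block}
For $\Scal=\Tcal=\mathbf{Set}$, the least variety is what Freyd \cite[\S 8]{Freyd} calls the well-founded part of $\Ecal$. So \ref{Least} says that the quotient of $\Ecal$ by $I^+_\Ecal$ is its well-founded part, and that a Grothendieck topos is essentially anisotropic exactly when it equals its well-founded part.
\end{block}

\end{document}
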